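# Homogeneous bent functions beyond degree three: a disproof of the Stănică–Maitra conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stănică and Maitra conjectured that no homogeneous rotation symmetric bent function has degree greater than two. We disprove this by constructing infinitely many such functions of degree four. We also prove that none has degree three, so four is the least degree of a counterexample. Without the symmetry requirement, we construct homogeneous bent functions of degrees $2^k+1$ and $2^k+2$, for every $k\ge1$, in every sufficiently large even dimension. Previously, no homogeneous bent function of degree above three was known.

## 1. Introduction

A function $f:\mathbb F_2^n\to\mathbb F_2$ is *bent* if $\sum_x(-1)^{f(x)+a\cdot x}=\pm2^{n/2}$ for all $a$. Equivalently, $D_af(x)=f(x+a)+f(x)$ is balanced for all $a\ne0$. It is *homogeneous of degree $d$* if every monomial of its algebraic normal form has degree $d$. It is *rotation symmetric* if it is invariant under the cyclic shift of its $n$ variables.

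**Conjecture (Stănică–Maitra [12]).** There are no homogeneous rotation symmetric bent functions of degree greater than two.

### Previous results

Earlier work on the conjecture consists of partial nonexistence results; see [14] for an account of the early ones. Meng, Chen and Fu [7] proved it for functions consisting of one orbit of monomials. They also proved it when all cyclic gaps between consecutive indices of each monomial are at most $n/2$. For $n=2p$ with $p$ an odd prime, Cusick and Sanger [3] showed that a counterexample must have even degree, an odd number of short orbits of monomials, and at least one full orbit.

Even without symmetry, the highest known degree of a homogeneous bent function was three. Cubic examples are due to Qu, Seberry and Pieprzyk [10], Seberry, Xia and Pieprzyk [11], Charnes, Rötteler and Beth [2], and Polujan and Pott [9], among others. Degree $n/2$ is impossible for $n>6$ [13]. Meng, Zhang, Yang and Cui [8] extended this bound and conjectured that every degree $d\ge2$ occurs in all large even dimensions. The existence of even one example of degree above three is still listed as open in [15].

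### New results

**Theorem A.** There is a set of primes $p$ of positive density with the following property: for every positive multiple $n$ of $2p$, there is a homogeneous rotation symmetric bent function of degree $4$ in $n$ variables.

**Theorem B.** There is no homogeneous rotation symmetric bent function of degree $3$, in any number of variables.

**Theorem C.** Let $q\ge2$ be a power of two. Homogeneous bent functions of degree $q+1$ exist for all even $n\ge64q^2$. Homogeneous bent functions of degree $q+2$ exist for all even $n\ge n_0(q)$, where $n_0(q)=O(q^5)$.

Theorem A disproves the Stănică–Maitra conjecture, and Theorem B shows that its degree is the least possible. Theorem C proves the conjecture of [8] for the degrees $4,5,6,9,10,17,18,\dots$; the remaining degrees stay open. The functions in Theorem C are explicit. The primes in Theorem A come from the theorems of Chebotarev and Weil, and we do not estimate the smallest one. No proof relies on computer calculation.

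### Method

We start from an idea of Polujan and Pott [9, §3.3]. In a Maiorana–McFarland function $\langle x,\pi(y)\rangle+\varphi(y)$, the term $\varphi$ does not affect bentness. Once a linear change of coordinates is fixed, homogeneity is a *linear* condition on $\varphi$. They use this to turn one homogeneous cubic bent function into many, and they use direct sums to reach higher dimensions.

We use the same freedom to obtain a first example in higher degree. We compute modulo homogeneous functions and functions of $y$, and design $\pi$ so that $\langle x,\pi(y)\rangle$ vanishes in this quotient. A twisted direct sum of two copies then gives Theorem A.

## 2. Two standard facts

The first is the Maiorana–McFarland construction in Carlet's extended form (see [1]).

**Lemma 1.** Let $\langle\cdot,\cdot\rangle$ be a nondegenerate bilinear form on a finite $\mathbb F_2$-space $V$, and let $\pi$ be a permutation of $V$. Suppose $z\mapsto\psi(y,z)$ is bent on $\mathbb F_2^{\,l}$ for each $y\in V$. (For $l=0$ this is no condition.) Then $\langle x,\pi(y)\rangle+\psi(y,z)$ is bent.

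*Proof.* In any Walsh coefficient, the sum over $x$ vanishes for all but one $y$, and equals $|V|$ for that $y$. The remaining sum over $z$ is $\pm2^{l/2}$. ∎

The second fact is immediate. Homogeneity is preserved by multiplying homogeneous functions in disjoint sets of variables. It is also preserved by substituting, for the variables, linear forms with pairwise disjoint supports. We will also use that a direct sum of bent functions is bent.

## 3. Proof of Theorem A

### 3.1 The primes

For a prime $p\equiv11\pmod{20}$, let $G$ be the group of tenth powers in $\mathbb F_p^*$. Call $p$ *suitable* if

$$2,\,7,\,13,\,135\in G,\qquad\text{and 3 is a square but not a fifth power modulo }p.$$

In that case $3G$ has order five in $\mathbb F_p^*/G$, and $-1$ is a nonsquare. So the ten cosets of $G$ are $\pm C_i$, where $C_i=3^iG$ and $i\in\mathbb Z_5$. Since $135=5\cdot3^3$, we have $5\in C_2$.

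**Lemma 2.** The suitable primes contain a set of positive density. Every sufficiently large suitable prime satisfies:

- **(W1)** for any $a_1,\dots,a_6\in\mathbb F_p$, there is $c$ with $c+a_i\in C_3$ for all $i$;
- **(W2)** every $s\in\mathbb F_p^*$ is a sum of two elements of $C_1$.

*Proof.* Let $F=\mathbb Q(e^{2\pi i/5})$. The numbers $-1,2,3,7,13$ are independent modulo squares in $F$, because the only quadratic subfield of $F$ is $\mathbb Q(\sqrt5)$. The numbers $2,3,7,13,135$ are independent modulo fifth powers in $F$, as one sees by taking norms to $\mathbb Q$.

Adjoin to $F$ square roots of the first five numbers and fifth roots of the second five. The resulting field is Galois over $\mathbb Q$. By Kummer theory, it has an automorphism over $F$ that moves $\sqrt{-1}$ and $\sqrt[5]3$ and fixes the other eight radicals. This automorphism also fixes $\sqrt{135}=3\sqrt3\sqrt5$. By Chebotarev's theorem, it is a Frobenius element for a set of primes of positive density. All but finitely many of these are suitable.

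Now let $\chi$ be a character of $\mathbb F_p^*$ of order ten. Weil's bound [6, Theorem 5.41] states that
$$\Big|\sum_{c\in\mathbb F_p}\chi(P(c))\Big|\le(t-1)\sqrt p$$
when $P$ is monic, has at most $t$ distinct roots, and is not a tenth power. Take distinct $a_1,\dots,a_t$ with $t\le6$, and prescribe a coset of $G$ for each $c+a_i$. Expanding the indicators of these cosets in powers of $\chi$ shows that the number of such $c$ is $p/10^t+O(\sqrt p)$, with an absolute implied constant.

This gives (W1), after discarding repeated $a_i$. For (W2), choose $c\in C_1$ with $c-s\in-C_1$, and write $s=c+(s-c)$. ∎

Fix such a prime $p$. Let $k$ be the order of $2$ modulo $p$. It divides $|G|=(p-1)/10$, so it is odd. Put $K=\mathbb F_{2^k}$, with absolute trace $\operatorname{Tr}$. Since $k$ is odd, $\operatorname{Tr}(1)=1$, and the maps $t\mapsto t^3$ and $t\mapsto t^9$ permute $K$.

### 3.2 Fourier coordinates

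Fix $\zeta\in K$ of order $p$. For $u=(u_t)_{t\in\mathbb F_p}\in\mathbb F_2^p$ and $a\in\mathbb F_p$, put
$$w_a=\sum_t\zeta^{at}u_t.$$
Then $w_{2a}=w_a^2$ and $w_0\in\mathbb F_2$. Define
$$Y=C_0\cup C_1\cup C_2\cup C_3\cup(-C_3).$$
We will use the memberships

$$1,2,4,7,8\in C_0,\quad 3,6,24,39\in C_1,\quad 5,9,18,36\in C_2,\quad -15,-27,-30\in-C_3. \tag{1}$$

Let $J$ be a set of representatives of $G/\langle2\rangle$, and put
$$y=(w_j,\ w_{3j},\ w_{9j},\ w_{27j},\ w_{-27j})_{j\in J},$$
$$x=(w_{-3j},\ w_{-9j},\ w_{-81j},\ w_{-243j},\ w_{81j})_{j\in J}.$$
The indices in $y$ represent each $\langle2\rangle$-orbit of $Y$ exactly once. The indices in $x$ do the same for the other five cosets, $-C_1,-C_2,-C_4,-C_0,C_4$. By Fourier inversion and a dimension count,
$$u\mapsto(w_0,x,y)$$
is an $\mathbb F_2$-linear bijection onto $\mathbb F_2\times K^{5|J|}\times K^{5|J|}$. Every $w_a$ with $a\in Y$ is a function of $y$.

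Consider two spaces of $K$-valued functions of $u$:

- $\mathcal A$, the functions that depend only on $y$;
- $\mathcal H$, the $K$-linear combinations of squarefree degree-four monomials in the $u_t$ that are invariant under the shift $t\mapsto t+1$.

Write $F\equiv F'$ if $F+F'\in\mathcal H+\mathcal A$. Applying $\operatorname{Tr}$ to the values of a function preserves both spaces. Hence $F\equiv F'$ implies $\operatorname{Tr}F\equiv\operatorname{Tr}F'$.

### 3.3 Reduction rules

Define
$$H(a_1,\dots,a_r)=\sum_{t_1,\dots,t_r\ \text{distinct}}\zeta^{a_1t_1+\dots+a_rt_r}\,u_{t_1}\cdots u_{t_r}.$$
This function is homogeneous of degree $r$. It is shift invariant when $\sum a_i=0$. Since $u_t^2=u_t$,
$$w_eH(a_1,\dots,a_r)=H(a_1,\dots,a_r,e)+\sum_iH(a_1,\dots,a_i+e,\dots,a_r).$$
In characteristic two, this recurrence gives

$$H(a,b)=w_aw_b+w_{a+b},\tag{2}$$
$$H(a,b,c)=w_aw_bw_c+w_{a+b}w_c+w_{a+c}w_b+w_{b+c}w_a,\tag{3}$$
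$$H(a,b,c,e)=w_eH(a,b,c)+w_{a+e}H(b,c)+w_{b+e}H(a,c)+w_{c+e}H(a,b).\tag{4}$$

Put $P_s=w_sw_{-s}$.

**Lemma 3.** Let $a,b,a',b'\in Y$ with $a+b=a'+b'=s$.

1. We have $w_{-s}(w_aw_b+w_{a'}w_{b'})\equiv0$.
2. If $s\in Y$, then $w_{-s}H(a,b)\equiv0$; that is, $w_{-s}w_aw_b\equiv P_s$.

*Proof.* By (W1), choose $c$ such that
$$c,\ c+s,\ c+a,\ c+b,\ c+a',\ c+b'\in C_3,$$
and put $e=-s-c$. Then $a+e=-(b+c)$ and $b+e=-(a+c)$. So $c$, $e$, $a+c$, $b+c$, $a+e$ and $b+e$ all lie in $\pm C_3\subset Y$. By (2)–(4),
$$H(a,b,c,e)=H(a,b)H(c,e)+w_{a+c}w_bw_e+w_{b+c}w_aw_e+w_{a+e}H(b,c)+w_{b+e}H(a,c).$$
The left side lies in $\mathcal H$, and the last four terms lie in $\mathcal A$. Therefore
$$(w_aw_b+w_s)(w_cw_e+w_{-s})\equiv0.\tag{5}$$
If $s\in Y$, then $(w_aw_b+w_s)w_cw_e\in\mathcal A$, which proves part 2.

Relation (5) also holds for $a',b'$, with the same $c$ and $e$. Adding the two relations cancels $w_s$. Since $(w_aw_b+w_{a'}w_{b'})w_cw_e\in\mathcal A$, part 1 follows. ∎

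**Lemma 4.** Suppose that $a$, $b$, $c$, $a+b$, $a+c$ and $s=a+b+c$ all lie in $Y$.

1. If $b+c\in Y$, then $w_{-s}w_aw_bw_c\equiv P_s$.
2. If $b+c=-s$, then $w_{-s}w_aw_bw_c\equiv P_s^2+P_s$.

*Proof.* Since $H(a,b,c,-s)\in\mathcal H$, formula (4) gives
$$0\equiv w_{-s}H(a,b,c)+w_{-(b+c)}H(b,c)+w_{-(a+c)}H(a,c)+w_{-(a+b)}H(a,b).$$
The last two terms are $\equiv0$ by Lemma 3(2). Expand the first term by (3). The terms $w_{-s}w_{a+b}w_c$ and $w_{-s}w_{a+c}w_b$ are both $\equiv P_s$, so they cancel. This leaves
$$w_{-s}w_aw_bw_c\equiv w_{-s}w_aw_{b+c}+w_{-(b+c)}H(b,c).$$
In case 1, the right side is $\equiv P_s+0$ by Lemma 3(2). In case 2 we have $a=2s$, so the right side equals
$$w_{-s}^2w_s^2+w_sw_bw_c+w_sw_{-s},$$
whose middle term lies in $\mathcal A$. ∎

Case 2 is the source of the counterexample, because $P_s^2+P_s$ has trace zero.

### 3.4 The permutation

For each $s\ne0$, use (W2) to choose $a,b\in C_1$ with $a+b=s$, and put $\beta_s=w_aw_b$. For $j\in J$, define the following functions of $y$:

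$$
\begin{aligned}
M_j&=w_j^3+w_{18j}w_{-15j},\\
N_j&=w_{3j}^3+w_{3j}^2M_j+w_{3j}M_j^2,\\
R_j&=w_{9j}^9+\beta_{81j},\\
S_j&=w_{27j}^9+\beta_{243j},\\
T_j&=w_{-27j}^3+\beta_{-81j}.
\end{aligned}
$$

Let $\pi(y)=(M_j,N_j,R_j,S_j,T_j)_{j\in J}$.

**Lemma 5.** The map $\pi$ is a permutation of $K^{5|J|}$.

*Proof.* We recover $y$ from $\pi(y)$ in three steps.

1. Since $N_j+M_j^3=(w_{3j}+M_j)^3$, we recover every $w_{3j}$. This determines $w_a$ for all $a\in C_1$, and hence every $\beta_s$.
2. From $R_j,S_j,T_j$ we recover $w_{9j},w_{27j},w_{-27j}$. This determines $w_a$ for all $a\in C_2\cup C_3\cup(-C_3)$.
3. By (1), $w_{18j}$ and $w_{-15j}$ are now known. So $M_j$ determines $w_j$. ∎

Put
$$g_0=\langle x,\pi(y)\rangle=\sum_{j\in J}\operatorname{Tr}\big(w_{-3j}M_j+w_{-9j}N_j+w_{-81j}R_j+w_{-243j}S_j+w_{81j}T_j\big).$$

**Lemma 6.** We have $g_0\equiv0$.

*Proof.* Write
$$w_j^3=w_jw_{2j},\quad w_{9j}^9=w_{9j}w_{72j},\quad w_{27j}^9=w_{27j}w_{216j},\quad w_{-27j}^3=w_{-27j}w_{-54j}.$$
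By Lemma 3(1), each of $w_{-3j}M_j$, $w_{-81j}R_j$, $w_{-243j}S_j$ and $w_{81j}T_j$ is $\equiv0$.

It remains to treat $w_{-s}N_j$, where $s=9j\in Y$. Expanding gives
$$N_j=w_{3j}w_{6j}+w_{6j}w_jw_{2j}+w_{3j}w_{2j}w_{4j}+w_{3j}w_{36j}w_{-30j}+w_{18j}w_{6j}w_{-15j}.$$
After multiplication by $w_{-s}$, the quadratic term is $\equiv P_s$ by Lemma 3(2). Lemma 4 applies to the four cubic terms, as the following table and (1) show. All indices in the table are divided by $j$.

| $(a,b,c)$ | $a+b$ | $a+c$ | $b+c$ | class of $w_{-s}w_aw_bw_c$ |
|---|---|---|---|---|
| $(6,1,2)$ | $7$ | $8$ | $3$ | $P_s$ |
| $(3,2,4)$ | $5$ | $7$ | $6$ | $P_s$ |
| $(3,36,-30)$ | $39$ | $-27$ | $6$ | $P_s$ |
| $(18,6,-15)$ | $24$ | $3$ | $-9$ | $P_s^2+P_s$ |

Hence $w_{-s}N_j\equiv4P_s+P_s^2+P_s=P_s^2+P_s$. Taking traces gives $\operatorname{Tr}(w_{-s}N_j)\equiv0$. ∎

### 3.5 The bent function

By Lemma 6, $g_0=F+A$ with $F\in\mathcal H$ and $A\in\mathcal A$. Apply $\operatorname{Tr}$, which fixes $g_0$ because $\operatorname{Tr}(1)=1$. We obtain a Boolean function
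$$g(u)=\operatorname{Tr}F=\langle x,\pi(y)\rangle+\varphi(y)$$
that is shift invariant and homogeneous of degree four in $u$.

Next put
$$h(u)=\operatorname{Tr}H(27,-27)=w_0+\eta(y),\qquad\text{where }\eta(y)=\operatorname{Tr}(w_{27}w_{-27}).$$
This function is shift invariant and homogeneous of degree two. Define $f$ on $\mathbb F_2^p\times\mathbb F_2^p$ by

$$f(u,u')=g(u)+g(u')+h(u)h(u').$$

*Homogeneity.* The factors $h(u)$ and $h(u')$ have disjoint variables, so $f$ is homogeneous of degree four.

*Rotation symmetry.* Index the variables by $\mathbb Z_2\times\mathbb Z_p\cong\mathbb Z_{2p}$. The function $f$ is invariant under exchanging $u$ and $u'$, and under shifting both at once. So it is invariant under all translations of $\mathbb Z_{2p}$.

*Bentness.* In Fourier coordinates,
$$f=\langle x,\pi(y)\rangle+\langle x',\pi(y')\rangle+\big(w_0+\eta(y)\big)\big(w_0'+\eta(y')\big)+\varphi(y)+\varphi(y').$$
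For fixed $(y,y')$, the last three terms form a bent function of $(w_0,w_0')$. By Lemmas 1 and 5, $f$ is bent.

This proves the theorem for $n=2p$. For $n=2pt$, take the direct sum
$$\sum_{i=0}^{t-1}f(v_i,v_{i+t},\dots,v_{i+(2p-1)t}).$$
It is bent and homogeneous of degree four. A cyclic shift of $v$ permutes its summands, since $f$ is rotation symmetric. ∎

## 4. Proof of Theorem B

For a Boolean function $Q$ of degree at most two, $B_Q(a,b)=D_aD_bQ$ is an alternating bilinear form, so its radical has even codimension. We use the standard fact that $Q$ is balanced if and only if $D_bQ$ is identically $1$ for some $b$. Equivalently, $Q$ is nonconstant on the radical.

Suppose that $f$ is a homogeneous cubic rotation symmetric bent function in $n=Nm$ variables, where $N\ge2$ is a power of two and $m$ is odd. Let $\rho$ denote the cyclic shift.

**Step 1: reduction to $N$ variables.** Let $V\cong\mathbb F_2^N$ be the fixed space of the group $\Gamma=\langle\rho^N\rangle$, which has order $m$. Let $0\ne a\in V$. The function $D_af$ is balanced, $\Gamma$-invariant, and of degree at most two. Choose $b$ with $D_bD_af=1$. Then $D_{\gamma b}D_af=1$ for every $\gamma\in\Gamma$. As $m$ is odd, the vector $b'=\sum_\gamma\gamma b\in V$ satisfies $D_{b'}D_af=1$. Hence $D_af$ is balanced on $V$, and $f|_V$ is bent.

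The group $\langle\rho^m\rangle$ has order $N$. It acts freely on the cubic monomials, because the order of a stabilizer divides both $3$ and $N$. It acts on $V$ as the full rotation group. Writing $f$ for $f|_V$ from now on, we therefore have a bent function
$$f=\sum_{i=0}^{N-1}g\circ\rho^i\quad\text{on }V=\mathbb F_2^N,\qquad\deg g\le3.\tag{6}$$

**Step 2: the derivative along the all-one vector $\mathbf 1$ is affine.** Put $g'=D_{\mathbf1}g$ and
$$Q=D_{\mathbf1}f=\sum_{i=0}^{N-1}g'\circ\rho^i.$$
Write $g'(v)+g'(0)=v\cdot Bv$ for some matrix $B$, and sum over the rotations. This gives $Q(v)=v\cdot cv$ with $c\in\mathbb F_2[\rho]$ a circulant matrix.

Let $\tau=\rho+\rho^{-1}$. Since $\rho^2=\tau\rho+1$, we can write $c=c_0+c_1\rho$ with $c_0,c_1\in\mathbb F_2[\tau]$. The matrices $c_0$ and $c_1$ are symmetric, so $c+c^{\mathsf T}=\tau c_1$. Thus the radical of $B_Q$ is $R=\ker(\tau c_1)$.

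Suppose that $R\ne V$. Since $V\cong\mathbb F_2[X]/(X+1)^N$, its $\rho$-invariant subspaces are the spaces $(1+\rho)^iV$, of codimension $i$. As $R$ has positive even codimension,
$$R\subseteq(1+\rho)^2V=\tau V.$$
For $b=\tau v\in R$, we get
$$Q(b)=v\cdot\tau^2c_0v+v\cdot\rho\tau c_1b.$$
The first term vanishes because $\tau^2c_0=\kappa+\kappa^{\mathsf T}$ for $\kappa=\rho\tau c_0$. The second vanishes because $\tau c_1b=0$. So $Q$ vanishes on $R$ and is not balanced, contrary to bentness. Hence $B_Q=0$.

**Step 3: $f$ is constant on two parallel flats of dimension $N/2$.** Put $L=N/2$ and
$$U=\{v:\rho^Lv=v\},\qquad U'=\{v:\rho^Lv=v+\mathbf1\}.$$
Then $U'$ is a coset of the $L$-dimensional space $U$. Pair the terms $i$ and $i+L$ in (6). This shows that $f=0$ on $U$, and that $f$ agrees on $U'$ with
$$E=\sum_{i=0}^{L-1}g'\circ\rho^i.$$
For $a,b\in U$, write $b=v+\rho^Lv$. Then
$$B_E(a,b)=\sum_{i=0}^{L-1}\Big(B_{g'}(\rho^ia,\rho^iv)+B_{g'}(\rho^{i+L}a,\rho^{i+L}v)\Big)=B_Q(a,v)=0.$$
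So $f$ is affine on $U'$.

Consider the vector consisting of $L$ ones followed by $L$ zeros. Its rotations lie in $U'$, and $f$ is constant on them. Consecutive rotations differ exactly in a pair of positions $i,i+L$, and these differences span $U$. So the rotations affinely span $U'$, and $f$ is constant on $U'$.

Finally, bentness gives
$$\sum_{W\in V/U}\Big(\sum_{v\in W}(-1)^{f(v)}\Big)^2=\sum_{a\in U}\sum_{v\in V}(-1)^{D_af(v)}=2^N.$$
But $U$ and $U'$ each contribute $2^N$ to the left side. This is a contradiction. ∎

## 5. Proof of Theorem C

We first build homogeneous blocks that use many auxiliary variables. We then let many copies of a block share those variables. The sharing pattern is that of codes with disjoint recovery sets, as in Massey's majority-logic decoding and the PIR codes of Fazeli, Vardy and Yaakobi [5].

### 5.1 Assembling blocks

A *block of degree $d$ and type $(l,\nu)$* consists of a homogeneous function $F$ of degree $d$ in the variables
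$$x=(x_0,\dots,x_l),\qquad c=(c_1,\dots,c_l),\qquad z=(z_1,\dots,z_\nu),$$
together with linear forms $a_s=z_s+\lambda_s(x,c)$, called *controls*. We require that, in the coordinates $(x,c,a)$,
$$F=x\cdot\Pi(c,a)+\varphi(c,a),$$
where:

- **(B1)** $a_1$ is determined by the value $\Pi(c,a)$;
- **(B2)** for each fixed $a$, the map $c\mapsto\Pi(c,a)$ is injective.

**Lemma 7.** Suppose that a block of degree $d$ and type $(l,\nu)$ exists, with $\nu\ge3$. Suppose that $e_1,\dots,e_\nu\in\mathbb Z_r$ have nonzero, pairwise distinct differences $e_s-e_t$ for $s\neq t$. Then there is a homogeneous bent function of degree $d$ in $2(l+1)r$ variables. Such elements $e_s$ exist for every $r\ge8\nu^2$.

*Proof.* For each $i\in\mathbb Z_r$, take a copy $(x^i,c^i)$ of $(x,c)$ and one further variable $Z_i$. Define
$$A_i=Z_i+\sum_t\lambda_t(x^{i-e_t},c^{i-e_t}),$$
$$z^i_s=A_{i+e_s}+\lambda_s(x^i,c^i)=Z_{i+e_s}+\sum_{t\ne s}\lambda_t(x^{i+e_s-e_t},c^{i+e_s-e_t}).$$
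By the hypothesis on differences, for fixed $i$ the forms $z_1^i,\dots,z_\nu^i$ have disjoint supports and do not involve $(x^i,c^i)$. Therefore
$$f=\sum_iF(x^i,c^i,z^i)$$
is homogeneous of degree $d$.

The variables $x^i,c^i,A_i$ form a linear coordinate system. With $a^i=(A_{i+e_s})_s$, we have
$$f=\sum_i x^i\cdot\Pi(c^i,a^i)+\sum_i\varphi(c^i,a^i).$$
The values $\Pi(c^i,a^i)$, for $i\in\mathbb Z_r$, determine all the $A_i$ by (B1), and then all the $c^i$ by (B2). So $(c^i,A_i)_i\mapsto(\Pi(c^i,a^i))_i$ is a permutation of $\mathbb F_2^{(l+1)r}$. By Lemma 1, $f$ is bent.

For the last claim, take a prime $P$ with $\nu\le P<2\nu$. The integers $2Ps+(s^2\bmod P)$, for $0\le s<\nu$, have distinct differences (Erdős–Turán [4]) and lie in $[0,4\nu^2)$. Their differences remain nonzero and distinct modulo any $r\ge8\nu^2$. ∎

### 5.2 Homogeneous copies of a variable

For a power of two $q$, let $\mu_q$ be the elementary symmetric polynomial of degree $q$ in $2q-1$ variables. By Lucas's theorem, $\mu_q(t)=1$ exactly when $t$ has weight at least $q$. Thus $\mu_q$ is the majority function, and
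$$\mu_q(t+\xi\mathbf1)=\mu_q(t)+\xi\qquad(\xi\in\mathbb F_2).\tag{7}$$

Let $\xi$ be one of the variables $x_i$ or $c_i$ of a block. The symbol $\xi^{[q]}$ denotes $\mu_q$ evaluated on $2q-1$ *new* auxiliary variables $z_s$, whose controls are $a_s=z_s+\xi$. It is homogeneous of degree $q$ in those new variables. By (7),
$$\xi^{[q]}=\xi+(\text{a function of the controls}).\tag{8}$$

### 5.3 Degree $q+1$

Take $l=0$, $a_1=z_1$, and
$$F=z_1\,x_0^{[q]}.$$
By (8), this is a block of degree $q+1$ and type $(0,2q)$, with $\Pi=a_1$. Lemma 7 gives a homogeneous bent function for every $n=2r\ge64q^2$.

### 5.4 Degree $q+2$

Put $l=2q-1$ and $\mu=\mu_q$. Take auxiliary variables $z_1,t_1,\dots,t_l$, with controls
$$a_1=z_1+c_1+\dots+c_l,\qquad b_i=t_i+x_0+c_i.$$
Define
$$M_i=c_i+a_1b_i=c_i(a_1+c_i)+a_1(t_i+x_0).$$
In each of the last two products, the factors have disjoint supports. So $M_i$ is homogeneous of degree two. Put
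$$F=\sum_{i=1}^lx_i^{[q]}M_i+x_0a_1\mu(t)+x_0a_1\mu(c)+x_0^{[2]}\mu(c).$$

*Homogeneity.* Only $x_0a_1\mu(c)$ has factors with overlapping supports. Let $c^S=\prod_{i\in S}c_i$ be a monomial of $\mu(c)$. Since $|S|=q$ is even,
$$a_1c^S=\Big(z_1+\sum_{i\notin S}c_i\Big)c^S.$$
Hence $F$ is homogeneous of degree $q+2$.

*The block conditions.* By (7), $x_0a_1\mu(t)=x_0a_1(1+\mu(b+c))$. Together with (8), this shows that $F$ is affine in $x$ when $c$ and the controls are fixed. For $i\ge1$, the coefficient of $x_i$ is $M_i$. The vector $M=(M_1,\dots,M_l)$ equals $c$ if $a_1=0$, and equals $b+c$ if $a_1=1$. So the coefficient of $x_0$ is
$$a_1+a_1\mu(b+c)+(1+a_1)\mu(c)=a_1+\mu(M).$$
Thus
$$\Pi=(a_1+\mu(M),\,M_1,\dots,M_l).$$
Condition (B1) is clear, and (B2) follows from $c_i=M_i+a_1b_i$. We have a block of type $(l,\ l^2+l+4)$.

To reach every large even dimension, we need a second block. Add two variables $x_{l+1},c_{l+1}$ and the term $x_{l+1}^{[q]}c_{l+1}^{[2]}$. By (8), the new coordinate of $\Pi$ is $c_{l+1}$ plus a function of the controls, so (B1) and (B2) still hold. This block has type $(l+1,\nu)$, where $\nu=l^2+2l+7$.

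Apply Lemma 7 to both blocks and take the direct sum. This covers every $n$ of the form
$$n/2=2q\,r+(2q+1)\,r',\qquad r,r'\ge8\nu^2.$$
Since $2q$ and $2q+1$ are coprime and $\nu=O(q^2)$, all even $n$ beyond a threshold $O(q^5)$ have this form. ∎

**Examples.** Using the Singer $(57,8,1)$ difference set in Lemma 7, the block of §5.3 with $q=4$ gives a homogeneous quintic bent function in $114$ variables. Using sixteen elements of the Singer $(273,17,1)$ difference set, the first block of §5.4 with $q=2$ gives a homogeneous quartic bent function in $2184$ variables.
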